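\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\lab}[1]{\makebox(0,0){$#1$}}

\begin{document}

\title{Three squares and the quaternion origami curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Herrlich and Schmith\"usen proved that infinitely many origami curves in $M_3$
meet the curve $C(W)$ of the quaternion origami. We give a short proof that
uses no equations of curves. Three squares of side lengths $1$, $n$ and $n+1$
are glued to an origami which is invariant under rotation by a right angle.
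This symmetry forces it to lie on $C(W)$, and the area tells the resulting
origami curves apart.
\end{abstract}

\vskip 8mm

A surface glued from unit squares can be deformed by turning the squares into
parallelograms. The deformations sweep out an algebraic curve in moduli space,
called an origami curve; the definitions are recalled in
Section~\ref{defs}.\\[2mm]
The main theorem of Herrlich and Schmith\"usen in \cite{HS1} says that the
curve $C(W)\subset M_3$ of the quaternion origami $W$ is met by infinitely many
other origami curves. Their proof, which is reviewed in \cite{HS2}, starts from
an equation for the surfaces on $C(W)$ and from their automorphism group of
order 16. They compute the quotient map by an involution, which goes to a fixed
elliptic curve, locate its branch points, and obtain an origami whenever these
are torsion points. A separate analysis with five cases then produces the
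gluing patterns.\\[2mm]
In this note we go in the opposite direction: we write down the gluing patterns
first, and then recognize that the surfaces lie on $C(W)$. A single
automorphism of order 4 is enough for this, see Proposition~\ref{crit}, and on
our origamis it is visible in the picture, see Proposition~\ref{three}. The
result is Theorem~\ref{thethm} in Section~\ref{result}. We include the
verification that the curves are pairwise distinct, which is left implicit in
\cite{HS1}. Apart from basic facts on compact Riemann surfaces, only
Teichm\"uller's uniqueness theorem is used without proof, and only for this
verification.\\[2mm]
Several of the ideas are known. The description of $W$ as a cyclic covering of
the sphere is that of \cite[Section~1.4]{HS1}; we prove the part of it that we
need. The closest work to our approach is that of Torres-Teigell and Zachhuber
\cite{TZ}. They showed that the orbifold points of order 2 on
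Prym--Teichm\"uller curves in genus 3, which come from differentials with a
fourfold zero and a symmetry of order 4, are intersection points with $C(W)$.
They described the corresponding flat surfaces, and they counted these points by
means of period matrices for non-square discriminants, that is, for the curves
which are not origami curves. Our origamis are square tiled surfaces of the same
kind. In genus 2, polygons with such a symmetry occur in \cite[Section~6.3]{HL}
and as the pinwheels of \cite{Mu}. What we add is the pattern of three squares
and the direct proof that it yields.

\section{The curve $C(W)$}

In \ref{defs} we fix notation and attach a number to each origami curve. In
\ref{turns} we single out a type of automorphism, and in \ref{quat} we show
that every surface with such an automorphism lies on $C(W)$.

\subsection{Origamis and their curves}
\label{defs}

An {\it origami} $O$ is a closed connected surface $X$ made of finitely many
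unit squares, with right edges glued to left edges and top edges to bottom
edges by translations. Equivalently, it is a covering of the square torus
branched over at most one point. For $\tau$ in the upper half plane $\HH$,
replace each square by the parallelogram spanned by $1$ and $\tau$. This gives
a complex structure $X_\tau$ on $X$, together with a holomorphic 1-form
$\omega_\tau$ which equals $dz$ on each parallelogram. The {\it origami curve}
of $O$ is
\[ C(O)=\{[X_\tau] : \tau\in\HH\}\subset M_g, \]
where $g$ is the genus of $X$. As in the main theorem of \cite{HS1}, no points
are marked.\\[2mm]
The integrals of $\omega_\tau$ over closed paths form a subgroup
${\rm Per}(\omega_\tau)$ of $\Lambda_\tau:=\ZZ+\tau\ZZ$. It has finite index,
because the rows and the columns of squares close up. Put
\[ d(O):=\frac{{\rm area}(X_\tau,\omega_\tau)}
              {{\rm area}(\CC/{\rm Per}(\omega_\tau))}. \]
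This ratio does not depend on $\tau$, since a change of $\tau$ applies the same
real linear map to the tiles and to the periods. It is also unchanged if
$\omega_\tau$ is multiplied by a nonzero constant. The next statement is
standard, cf.\ \cite[Section~2.3]{HS2}.

\begin{prop}
\label{inv}
If $O$ and $O'$ are origamis of genus $g\ge2$ with $C(O)=C(O')$, then
$d(O)=d(O')$.
\end{prop}

\begin{proof}
We use Teichm\"uller's uniqueness theorem \cite[Thm.~11.9]{FM} in the following
form. Suppose that a quasiconformal homeomorphism between compact Riemann
surfaces of genus at least 2 has Beltrami coefficient $\kappa\,\bar\eta/\eta$,
with a constant $|\kappa|<1$ and a holomorphic 1-form $\eta\neq0$. Then it is
the only map of least dilatation in its homotopy class.

For each $\tau\in\HH$ choose $\tau'\in\HH$ and an isomorphism
$f_\tau:X_\tau\to X'_{\tau'}$. There are only countably many homotopy classes
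of homeomorphisms $X\to X'$, so $f_\tau$ and $f_\sigma$ are homotopic for some
$\tau\ne\sigma$. The identity maps $X_\tau\to X_\sigma$ and
$X'_{\tau'}\to X'_{\sigma'}$ are affine. Therefore the homotopic maps
${\rm id}$ and $f_\sigma^{-1}\circ f_\tau$ from $X_\tau$ to $X_\sigma$ have
Beltrami coefficients
\[ \kappa\,\bar\omega_\tau/\omega_\tau \quad\mbox{and}\quad
   \kappa'\,\bar\eta/\eta,\qquad
   \mbox{where } \kappa\ne0 \mbox{ and } \eta=f_\tau^*\omega'_{\tau'}. \]
By the uniqueness theorem these coefficients agree. So the meromorphic function
$\eta/\omega_\tau$ has constant argument modulo $\pi$, and hence is constant.
It follows that $d(O)=d(O')$.
\end{proof}

\subsection{Quarter turns}
\label{turns}

Let $X$ be a compact Riemann surface of genus 3. We call an automorphism $c$ of
$X$ a {\it quarter turn} if it has order 4 and has four fixed points at which
its derivative is $i$.

\begin{prop}
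\label{rigid}
If $c$ is a quarter turn of $X$, then $X/\langle c\rangle\cong\PP^1$, and the
branch set $B\subset\PP^1$ consists of the images of the four fixed points. The
set $B$ determines $X$ up to isomorphism.
\end{prop}

\begin{proof}
Let $h$ be the genus of the quotient. The Riemann--Hurwitz formula reads
$4=4(2h-2)+4\cdot3+r$, where $r\ge0$ accounts for any further ramification.
Thus $h=r=0$. In a suitable coordinate at a fixed point, $c$ is $t\mapsto it$
and the quotient map is $t\mapsto t^4$. So the monodromy
$\pi_1(\PP^1-B)\to\langle c\rangle=\ZZ/4\ZZ$ sends a small positive loop around
any point of $B$ to $1$. Such loops generate the fundamental group. Hence $B$
determines the covering of $\PP^1-B$, and with it its compactification $X$.
\end{proof}

\subsection{A quarter turn of the quaternion origami}
\label{quat}

Let $Q=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ be the quaternion group. The origami $W$
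has one square for each $q\in Q$; to the right of $q$ lies $q\qi$, and above
$q$ lies $q\qj$. Going counterclockwise around the upper right corner of $q$ we
pass through the squares
\begin{equation}
\label{cycle}
q,\quad q\qi,\quad q\qk,\quad -q\qj,\quad -q,\quad -q\qi,\quad -q\qk,\quad q\qj.
\end{equation}
So the 32 corners form 4 vertices, each of total angle $4\pi$. The Euler
characteristic is $4-16+8=-4$, and the genus is 3.

\begin{prop}
\label{crit}
{\bf a)} Every compact Riemann surface of genus 3 with a quarter turn lies on
$C(W)$.\\[1mm]
{\bf b)} $d(W)\le2$.
\end{prop}

\begin{proof}
a) By Proposition~\ref{rigid} it suffices to show that every set $B$ of four
points in $\PP^1$ is, up to a M\"obius transformation, the branch set of a
quarter turn of some $W_\tau$.

Write $(q,z)$ for the point $z$ of the parallelogram $q$ in $W_\tau$, and put
\[ c(q,z):=(q\qk,\;1+\tau-z). \]
Since $\qi\qk=\qk\qi^{-1}$ and $\qj\qk=\qk\qj^{-1}$, this map turns right
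neighbours into left ones and upper neighbours into lower ones, so it respects
the gluing. It has order 4 because $c^2(q,z)=(-q,z)$. It moves the first corner
in (\ref{cycle}) to the third. Hence it fixes each vertex and rotates around it
counterclockwise by $\pi$, which is a quarter of the total angle. So $c$ is a
quarter turn.

Let $\varepsilon:Q\to\Lambda_\tau/2\Lambda_\tau$ be the homomorphism with
$\qi\mapsto1$ and $\qj\mapsto\tau$. Then
\[ \varphi:W_\tau\to\CC/2\Lambda_\tau,\qquad (q,z)\mapsto z+\varepsilon(q) \]
is a well defined map of degree 2. It satisfies $\varphi\circ c=-\varphi$ and
sends the vertices to the four half periods. Let $\wp$ be the Weierstrass
function of $2\Lambda_\tau$. Then $\wp\circ\varphi$ is $c$-invariant of degree
4, so it is the quotient map by $\langle c\rangle$, and its branch set is that
of $\wp$.

Every $B$ arises in this way. Indeed, the double covering of $\PP^1$ branched
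over $B$ has genus 1, so it is isomorphic to some $\CC/2\Lambda_\tau$. With a
ramification point as origin its deck transformation is $z\mapsto-z$, and the
covering map is $\wp$ up to a M\"obius transformation.\\[1mm]
b) The periods of $\omega_\tau=\varphi^*dz$ lie in $2\Lambda_\tau$, so
$d(W)\le 8/4$.
\end{proof}

\section{Origami curves that meet $C(W)$}

In \ref{squares} we construct origamis $O_n$ with a quarter turn, and in
\ref{result} we deduce the theorem.

\subsection{Gluing three squares}
\label{squares}

Let $n\ge1$ be an integer. Take three squares with horizontal and vertical
sides, of side lengths $n+1$, $1$ and $n$. Starting at its lower left corner
and going counterclockwise, divide the boundary of the first square into
segments $e_0,\dots,e_7$ of lengths $1,n,1,n,1,n,1,n$. Starting at the top and
going counterclockwise, label the sides of the second square $e_0,e_2,e_4,e_6$
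and those of the third $e_1,e_3,e_5,e_7$. Glue segments with equal labels by
translations. After subdivision into unit squares this is an origami, which we
call $O_n$.

\begin{center}
\setlength{\unitlength}{.9cm}
\begin{picture}(12.4,4.2)(-.7,-.6)
\put(0,0){\framebox(3,3){}}
\put(0,0){\circle*{.13}} \put(1,0){\circle*{.13}}
\put(3,0){\circle*{.13}} \put(3,1){\circle*{.13}}
\put(3,3){\circle*{.13}} \put(2,3){\circle*{.13}}
\put(0,3){\circle*{.13}} \put(0,2){\circle*{.13}}
\put(.5,-.3){\lab{e_0}}  \put(2,-.3){\lab{e_1}}
\put(3.35,.5){\lab{e_2}} \put(3.35,2){\lab{e_3}}
\put(2.5,3.3){\lab{e_4}} \put(1,3.3){\lab{e_5}}
\put(-.35,2.5){\lab{e_6}} \put(-.35,1){\lab{e_7}}
\put(.3,.27){\lab{\scriptstyle P_0}}   \put(1.05,.27){\lab{\scriptstyle P_1}}
\put(2.72,.27){\lab{\scriptstyle P_2}} \put(2.7,1){\lab{\scriptstyle P_3}}
\put(2.72,2.73){\lab{\scriptstyle P_4}} \put(2,2.73){\lab{\scriptstyle P_5}}
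\put(.3,2.73){\lab{\scriptstyle P_6}}  \put(.32,2){\lab{\scriptstyle P_7}}

\put(5.5,1){\framebox(1,1){}}
\put(5.5,1){\circle*{.13}} \put(6.5,1){\circle*{.13}}
\put(5.5,2){\circle*{.13}} \put(6.5,2){\circle*{.13}}
\put(6,2.3){\lab{e_0}} \put(5.15,1.5){\lab{e_2}}
\put(6,.7){\lab{e_4}}  \put(6.85,1.5){\lab{e_6}}

\put(9,.5){\framebox(2,2){}}
\put(9,.5){\circle*{.13}}  \put(11,.5){\circle*{.13}}
\put(9,2.5){\circle*{.13}} \put(11,2.5){\circle*{.13}}
\put(10,2.8){\lab{e_1}} \put(8.65,1.5){\lab{e_3}}
\put(10,.2){\lab{e_5}}  \put(11.35,1.5){\lab{e_7}}
\end{picture}

{\it Figure} 1\\
The origami $O_n$, drawn for $n=2$.
\end{center}

We write $Y_n$ for the Riemann surface glued from these squares (the case
$\tau=i$), and $\omega$ for the form $dz$ on it.

\begin{prop}
\label{three}
{\bf a)} $Y_n$ has genus 3 and has a quarter turn.\\[1mm]
{\bf b)} $d(O_n)=1+n^2+(n+1)^2$.
\end{prop}

\begin{proof}
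a) On the first square let $e_m$ run from $P_m$ to $P_{m+1}$, with indices
modulo 8. On one of the other squares $e_m$ and $e_{m+2}$ share a corner, and
this corner is glued both to the starting point $P_m$ of $e_m$ and to the end
point $P_{m+3}$ of $e_{m+2}$. As 3 generates $\ZZ/8\ZZ$, all the dots in
Figure~1 become a single point $Z$. The Euler characteristic is therefore
$1-8+3=-4$, and the genus is 3. The form $\omega$ can vanish only at $Z$, so it
vanishes there to order 4.

Let $c$ rotate each of the three squares by $\pi/2$ around its centre. On all
of them it takes $e_m$ to $e_{m+2}$, so it is an automorphism of $Y_n$ of order
4, with $c^*\omega=i\omega$. It fixes the three centres, with derivative $i$,
and it fixes $Z$. Its derivative $\mu$ at $Z$ satisfies $\mu^4=1$. Comparing
the coefficients of $t^4dt$ in $c^*\omega=i\omega$, for a local coordinate $t$
at $Z$, gives $\mu^5=i$. Hence $\mu=i$, and $c$ is a quarter turn.\\[1mm]
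b) The segments $e_0$ and $e_2$ are closed paths at $Z$ with periods $1$ and
$i$. Thus ${\rm Per}(\omega)=\ZZ+i\ZZ$, and $d(O_n)$ is the total area of the
three squares.
\end{proof}

\subsection{The theorem of Herrlich and Schmith\"usen}
\label{result}

\begin{thm}
\label{thethm}
Infinitely many origami curves in $M_3$ other than $C(W)$ meet $C(W)$. More
precisely, the curves $C(W),C(O_1),C(O_2),\dots$ are pairwise distinct, and
$[Y_n]\in C(O_n)\cap C(W)$ for every $n\ge1$.
\end{thm}

\begin{proof}
The point $[Y_n]$ lies on $C(O_n)$ by definition, and on $C(W)$ by
Propositions~\ref{three}\,a) and~\ref{crit}\,a). By part b) of the same
propositions,
\[ d(W)<d(O_1)<d(O_2)<\cdots. \]
So the curves are pairwise distinct by Proposition~\ref{inv}.
\end{proof}

We close with two complements, neither of which is needed for the theorem.

\begin{rem}
There are also infinitely many different points among the $[Y_n]$. On a surface
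of genus 3, a 1-form with a fourfold zero is determined up to a constant by
this zero, which is one of finitely many Weierstrass points. Since the numbers
$d(O_n)$ are distinct, a given surface is isomorphic to $Y_n$ for only finitely
many $n$.
\end{rem}

\begin{rem}
The origamis found in \cite{HS1} have four simple zeros and thus differ from
the $O_n$. They come from double coverings of the square torus, branched over
the orbit of a torsion point $P$ of order $N\ge3$ under the rotation of order
4. Proposition~\ref{crit} also gives such a covering on $C(W)$ for every $P$.
Write the torus as $v^2=u^4+1$, with origin $(0,1)$ and rotation
$(u,v)\mapsto(iu,v)$. The points with $u=0$ or $u=\infty$ are fixed by the
square of the rotation, so they are the 2-torsion points. Hence $P=(a,b)$ with
$a\ne0$ and $b\ne\pm1$. The function $v-b$ has simple zeros on the orbit of $P$
and two double poles. So the double covering $w^2=v-b$ is branched exactly over
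this orbit and has genus 3, and composing it with multiplication by $N$ gives
an origami. Its equation is $u^4=(w^2+b)^2-1$, cf.\ \cite[Section~3.3]{HS2}.
The right hand side has four simple roots, so $(u,w)\mapsto(iu,w)$ is a quarter
turn.
\end{rem}

\end{document}
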